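\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clsp}{\overline{\operatorname{span}}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lip}[2]{{}_L\langle #1,#2\rangle}
\newcommand{\rip}[2]{\langle #1,#2\rangle_R}
\newcommand{\ah}{\widehat\alpha}

\begin{document}

\title[Imprimitivity for dual coactions]
{An elementary proof of imprimitivity for dual coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, secondary 22D25}
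\keywords{Crossed product, dual coaction, imprimitivity bimodule,
homogeneous space, cut-off function}

\begin{abstract}
Echterhoff, Kaliszewski and Raeburn constructed a bimodule which induces
representations of crossed products by dual coactions from homogeneous
spaces, and proved that it implements a Morita equivalence of full crossed
products. We give a short direct proof which assumes no earlier imprimitivity
theorem. Each of the two inner products factors through a scalar one, and
everything we need about the scalar inner products comes from a cut-off
function and the Stone--Weierstrass theorem. The comparisons with the
bimodules of Green and Mansfield then need little further calculation.
\end{abstract}

\maketitle

Mansfield's imprimitivity theorem \cite{Man} identifies those representations
of a crossed product by a coaction of $G$ which are induced from a quotient
of $G$. For the dual coaction on $A\rtimes_\alpha G$, Echterhoff, Kaliszewski
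and Raeburn \cite{EKR} found a version which holds for full crossed products
and for every closed subgroup $H$. Their main result is that
$C_c(G\times G,A)$ completes to an imprimitivity bimodule $Z$ between
\[
\bigl((A\rtimes_\alpha G)\rtimes_{\ah}G\bigr)\rtimes H
\quad\text{and}\quad C_0(G/H,A)\rtimes G .
\]
They used $Z$ to characterise the representations induced from $G/H$, related
it to the bimodules of Green \cite{Gre78}, and showed that Mansfield's
bimodule is a quotient of $Z$ when $H$ is normal. Our aim is a simpler proof
of these results.

All the proofs we know start from another imprimitivity theorem. The one in
\cite{EKR} applies Raeburn's symmetric imprimitivity theorem \cite{Rae88} to
the space $G\times G$, and then identifies two induced algebras. The one in
\cite{KMQW} uses the equivalence theorem for Fell bundles over groupoids.
Buss and Echterhoff \cite{BE1,BE2,BE3} construct universal fixed-point
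algebras and show that they commute with crossed products; they obtain
positivity and fullness from the Green--Rieffel equivalence between
$C_0(G)\rtimes H$ and $C_0(G/H)$ \cite{Gre77,Rie82}. The quickest route is
probably to tensor that equivalence with $A$ and apply the theorem on crossed
products of Morita equivalences \cite{Com,CMW}. The work then lies in the two
quoted theorems, the first of which is usually proved by constructing a
special approximate identity.

We show in \S1 that none of this is needed. The space $C_c(G\times G,A)$ is
an algebra, and a scalar function can be split off from its elements on
either side. Splitting it off on the left reduces one inner product to a Gram
matrix of functions on $G/H$. Splitting it off on the right reduces the other
to an element of $C_0(G)\rtimes H$, which a cut-off function exhibits as a
square. The same two formulas give fullness, and the norm estimates are the
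universal properties of the two crossed products. The first formula also
describes the induced representations (\S2), and this cuts the comparison
with Green's bimodules down to a single substitution (\S3). In \S4 we compare
$Z$ with Mansfield's bimodule by mapping both onto one space of operators.

The individual devices are not new; our point is that together they suffice.
The closest earlier work is \cite{BE1}, and the second of our two formulas
appears there in the proof of Proposition~2.2. The first expresses the
familiar description of a crossed-product module as a tensor product
(cf.\ \cite{Com}). Cut-off functions go back to Bruhat, and the projections
they define in $C_0(G)\rtimes H$ are standard in $K$-theory (see
\cite[\S3]{EE}). The operators in \S4 are those used by Exel \cite{Exe} and
Meyer \cite{Mey} to study Rieffel's proper actions \cite{Rie90}.

An appendix recovers the remaining theorem of \cite{EKR}, which concerns
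reduced crossed products by arbitrary coactions. We cite \cite{EKR} by the
numbering of its arXiv version, and use none of its results in our proofs.

\section*{Preliminaries}

Throughout, $\alpha$ is an action of a locally compact group $G$ on a
$C^*$-algebra $A$, and $H$ is a closed subgroup of $G$. We make no
countability assumptions. Haar measures are left invariant, $\Delta_G$ is the
modular function of $G$, and $\Delta$ is that of $H$. We write
$\tau_t(f)(s)=f(t^{-1}s)$ and $\sigma_t(f)(s)=f(st)$, and view functions on
$G/H$ as functions on $G$. A subspace of $C_c(P,A)$ is \emph{$C_c$-dense} if
every function in $C_c(P,A)$ is a uniform limit of members of the subspace
supported in one compact set. Convergence of this kind implies norm
convergence in the crossed products below.

We work with three full crossed products and their usual dense subalgebras:
\begin{align*}
E&=C_0(G,A)\rtimes_{\alpha\otimes\tau}G, & E_0&=C_c(G\times G,A),\\
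R&=C_0(G/H,A)\rtimes_{\alpha\otimes\tau}G, & R_0&=C_c(G\times G/H,A),\\
L&=E\rtimes_\beta H=C_0(G,A)\rtimes(G\times H), & L_0&=C_c(H\times G\times G,A).
\end{align*}
Here $\beta_h(x)(r,s)=x(r,sh)$. The operations
\begin{equation}\label{ops}
\begin{aligned}
(xy)(r,s)&=\int_G x(t,s)\,\alpha_t\bigl(y(t^{-1}r,t^{-1}s)\bigr)\,dt,\\
x^*(r,s)&=\Delta_G(r)^{-1}\alpha_r\bigl(x(r^{-1},r^{-1}s)\bigr)^*
\end{aligned}
\end{equation}
make $E_0+R_0$ a $*$-algebra, in which $E_0$ is an ideal and $R_0$ is fixed
by $\beta$. Each $\phi\in C_b(G,A)+C_b(G)$ and each $t\in G$ defines a
multiplier of $E_0$:
\begin{align*}
(\phi x)(r,s)&=\phi(s)x(r,s), &
(x\phi)(r,s)&=x(r,s)\alpha_r(\phi(r^{-1}s)),\\
(u_tx)(r,s)&=\alpha_t(x(t^{-1}r,t^{-1}s)), &
(xu_t)(r,s)&=\Delta_G(t)^{-1}x(rt^{-1},s).
\end{align*}
Every $x\in E_0$ satisfies $x=xf$ for some $f\in C_c(G)$. The products $fg$
with $f\in C_c(G)$ and $g\in R_0$ lie in $E_0$ and include all functions
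$(r,s)\mapsto b(r)f(s)$ with $b\in C_c(G,A)$, so their span is $C_c$-dense.

Averaging over $H$ gives a map $\varphi\colon E_0\to R_0$,
$\varphi(x)(r,sH)=\int_Hx(r,sh)\,dh$, and likewise a map
$\varphi\colon C_c(G)\to C_c(G/H)$. For $x$ in $E_0$ or $C_c(G)$ and
$g\in R_0$, Fubini's theorem gives
\begin{equation}\label{avg}
\varphi(x^*)=\varphi(x)^*,\quad \varphi(xg)=\varphi(x)g,\quad
\varphi(\beta_h(x))=\Delta(h)^{-1}\varphi(x).
\end{equation}

An $L_0$--$R_0$ \emph{pre-imprimitivity bimodule} is a bimodule with
Hermitian $L_0$- and $R_0$-valued forms, linear over $L_0$ and $R_0$
respectively, such that $\lip xy\cdot z=x\cdot\rip yz$ and
\begin{itemize}
\item the forms are positive in $L$ and $R$, and their ranges span dense
subspaces;
\item $\rip{\ell\cdot x}{\ell\cdot x}\le\|\ell\|^2\rip xx$ and
$\lip{x\cdot g}{x\cdot g}\le\|g\|^2\,\lip xx$.
\end{itemize}
Its completion is then an $L$--$R$ imprimitivity bimodule. For this and other
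generalities about Hilbert modules, see \cite[Chapters 2 and 3]{RW}.

\section{The imprimitivity bimodule}

For $x,y\in E_0$, $\ell\in L_0$ and $g\in R_0$, define
\begin{equation}\label{bimod}
\begin{aligned}
\ell\cdot x&=\int_H\ell(h)\beta_h(x)\Delta(h)^{1/2}\,dh, &\qquad
x\cdot g&=xg,\\
\lip xy(h)&=\Delta(h)^{-1/2}\,x\beta_h(y^*), &
\rip xy&=\varphi(x^*y).
\end{aligned}
\end{equation}
Expanding these by \eqref{ops} gives exactly the formulas at the end of
\cite[\S1]{EKR}. If $x$ and $y$ are supported in a fixed compact set, then so
are both inner products, because $H$ is closed, and their sup norms are at
most a constant times $\|x\|_\infty\|y\|_\infty$. We refer to this as the
continuity of the inner products.

\begin{thm}[{\cite[Proposition 1.1]{EKR}}]\label{main}
With the operations \eqref{bimod}, $C_c(G\times G,A)$ is an $L_0$--$R_0$
pre-imprimitivity bimodule. Thus its completion $Z$ is an imprimitivity
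bimodule between $(C_0(G,A)\rtimes G)\rtimes_\beta H$ and
$C_0(G/H,A)\rtimes G$.
\end{thm}

For the proof we need the scalar versions of the inner products. For
$f,f'\in C_c(G)$ put
\[
\ip f{f'}=\varphi(\bar ff'),\qquad
[f,f'](h,s)=\Delta(h)^{-1/2}f(s)\overline{f'(sh)}.
\]
We view $[f,f']\in C_c(H\times G)$ as an element of
$K:=C_0(G)\rtimes_\sigma H$.

\begin{lem}\label{scalar}
\textup{(a)} For each compact $C\subseteq G$ there is $c\in C_c(G)$ with
$\ip cc=1$ on $CH$.

\textup{(b)} Each $[f,f]$ is positive in $K$.

\textup{(c)} The span of the $[f,f']$ is $C_c$-dense in $C_c(H\times G)$.
\end{lem}

\begin{proof}
(a) Take $f_0\in C_c(G)$ equal to $1$ on $C$. Then
$\ip{f_0}{f_0}\ge\varepsilon$ on $CH$ for some $\varepsilon>0$, and
$c=f_0\max(\ip{f_0}{f_0},\varepsilon)^{-1/2}$ will do.

(b) Choose $c$ for $C=\supp f$. Then $[f,c]^*=[c,f]$, and
\[
([f,c][c,f])(h,s)
=\Delta(h)^{-1/2}f(s)\int_H|c(sk)|^2\,dk\ \overline{f(sh)}=[f,f](h,s).
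\]

(c) The functions $(h,s)\mapsto f(s)f'(sh)$ span a self-adjoint subalgebra of
$C_0(H\times G)$ under pointwise operations. It vanishes nowhere, and it
separates points because $(s,sh)$ determines $(h,s)$. So it is uniformly
dense, by the Stone--Weierstrass theorem. To control supports, multiply the
approximants by one such function which is $1$ on the support of the function
being approximated. The factor $\Delta(h)^{-1/2}$ does not affect
$C_c$-density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebraic axioms are immediate. The actions commute because $\beta$ fixes
$R_0$, the identities for $\rip\cdot\cdot$ are in \eqref{avg}, and
\begin{gather*}
\lip xy\cdot z=\int_Hx\beta_h(y^*z)\,dh=x\cdot\rip yz,\\
(\ell\,\lip xy)(h)=\int_H\ell(k)\beta_k(x)\beta_h(y^*)
\Delta(k^{-1}h)^{-1/2}\,dk=\lip{\ell\cdot x}y(h),\\
\lip xy^*(h)=\Delta(h)^{-1}\beta_h\bigl(\lip xy(h^{-1})\bigr)^*=\lip yx(h).
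\end{gather*}
Now let $f,f'\in C_c(G)$, $g,g'\in R_0$ and $x,y\in E_0$. Using the canonical
homomorphisms $C_0(G/H)\to M(R)$, $E\to M(L)$ and $K\to M(L)$, we read off
from \eqref{avg} and \eqref{bimod} that
\begin{align}
\rip{fg}{f'g'}&=g^*\ip f{f'}g',\label{right}\\
\lip{xf}{yf'}&=x\,[f,f']\,y^*.\label{left}
\end{align}

\emph{Positivity.} If $x=\sum f_ig_i$, then
$\rip xx=\sum_{i,j}g_i^*\ip{f_i}{f_j}g_j$. This is positive because
$(\ip{f_i}{f_j})_{i,j}$ is a Gram matrix at each point of $G/H$. Such $x$ are
$C_c$-dense, so $\rip xx\ge0$ for all $x\in E_0$ by continuity. On the other
side, writing $x=xf$ gives $\lip xx=x[f,f]x^*\ge0$ by Lemma~\ref{scalar}(b).

\emph{Fullness.} By Lemma~\ref{scalar}(a), $g^*g'=\rip{cg}{cg'}$ for a
suitable $c$, and these products span a dense subspace of $R$. By
\eqref{left} and Lemma~\ref{scalar}(c), the closed span of the left inner
products contains $E_0KE_0$. Now $E_0K$ contains the functions
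$h\mapsto z(h)x$ with $z\in C_c(H)$ and $x\in E_0$, so
$\clsp E_0KE_0=\clsp LE=L$.

\emph{The norm estimates.} Let $Z$ be the completion of $E_0$ as a right
Hilbert $R$-module. Each multiplier $m$ of $E_0$ satisfies
$\rip{mx}y=\rip x{m^*y}$, so the $u_t$ act unitarily. By \eqref{avg}, so do
the maps
\[
w_hx:=\Delta(h)^{1/2}\beta_h(x)\qquad(h\in H).
\]
For $\phi\in C_0(G,A)$, write $\|\phi\|^2-\phi^*\phi=m^*m$ with
$m\in C_0(G,A)+\C1$. Then
\[
\|\phi\|^2\rip xx-\rip{\phi x}{\phi x}=\rip{mx}{mx}\ge0,
\]
so $\phi$ acts boundedly. These operators form a covariant homomorphism of
$(C_0(G,A),G\times H)$ into $\LL(Z)$. Its integrated form is a homomorphism
of $L$, under which $\ell\in L_0$ sends $x\in E_0$ to
\[
\int_H\int_G\ell(h,t,\cdot)\,u_tw_hx\,dt\,dh=\ell\cdot x .
\]
(The continuity of the inner product gives the strong continuity of $u$ and
$w$, and lets us evaluate this integral pointwise.) This proves the first
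estimate.

For the second, complete $E_0$ as a left Hilbert $L$-module. We have
$\lip{xm}y=\lip x{ym^*}$ for every multiplier $m$ fixed by $\beta$, and in
particular for $m=u_t$ and $m\in C_0(G/H,A)+\C1$. The argument just given
therefore yields a covariant homomorphism of $(C_0(G/H,A),G)$ into the
adjointable operators, written on the right. Under its integrated form,
$g\in R_0$ sends $x$ to $\int_Gx\,g(t,\cdot)\,u_t\,dt=xg$, and the second
estimate follows.
\end{proof}

\section{Representations induced from $G/H$}

We first recall why Theorem~\ref{main} is a statement about coactions
(cf.\ \cite[Example 2.9]{Rae92}). Let $\pi\times U$ and $\nu$ be
nondegenerate representations of $A\rtimes_\alpha G$ and $C_0(G)$ on one
Hilbert space. Let $\Omega$ be the image under $\nu\otimes\id$ of the
multiplier $s\mapsto s$ of $C_0(G)\otimes C^*(G)$. The dual coaction is given
by $\ah(a)=a\otimes1$ and $\ah(u_t)=u_t\otimes t$, so $(\pi\times U,\nu)$ is
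covariant exactly when $\pi(A)\otimes1$ commutes with $\Omega$ and
\[
(U_t\otimes1)\Omega(U_t^*\otimes1)=(1\otimes t^{-1})\Omega .
\]
Slicing by functionals on $C^*(G)$ shows that this holds exactly when $\pi$
commutes with $\nu$ and $U_t\nu(f)U_t^*=\nu(\tau_t(f))$. Thus
$E=(A\rtimes_\alpha G)\rtimes_{\ah}G$, and $\beta$ is the restriction to $H$
of the second dual action.

If $H$ is normal, the same argument identifies $R$ with
$(A\rtimes_\alpha G)\rtimes_{\ah|}G/H$. For general $H$, a \emph{covariant
representation of $(A\rtimes_\alpha G,G/H,\ah)$} is by the definition in
\cite{EKR} a nondegenerate representation of $R$. If it acts on $\HH$, the
\emph{induced representation} is that of $E$ on $Z\otimes_R\HH$.

\begin{cor}[{\cite[Proposition 2.8]{EKR}}]
A nondegenerate representation $(\pi\times U)\times\nu$ of
$(A\rtimes_\alpha G)\rtimes_{\ah}G$ on $\KK$ is equivalent to one induced
from $G/H$ if and only if there is a unitary representation $W$ of $H$ on
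$\KK$ which commutes with $\pi$ and $U$ and satisfies
$W_h\nu(f)W_h^*=\nu(\sigma_h(f))$.
\end{cor}

\begin{proof}
The condition says that the representation comes from one of $L$, and induced
representations do. Conversely, if $L$ acts on $\KK$, then
$\KK\cong Z\otimes_R(\widetilde Z\otimes_L\KK)$ by Theorem~\ref{main}, where
$\widetilde Z$ is the dual bimodule.
\end{proof}

One can describe induction without mentioning $Z$. Let $F$ be the Hilbert
$C_0(G/H)$-module obtained by completing $C_c(G)$ with respect to
$\ip\cdot\cdot$.

\begin{prop}\label{tensor}
Suppose that $R$ acts nondegenerately by adjointable operators on a Hilbert
module $X$. Then $fg\otimes\xi\mapsto f\otimes g\xi$ extends to a unitary of
$Z\otimes_RX$ onto $F\otimes_{C_0(G/H)}X$. It carries the actions of
$a\in A$, $f'\in C_0(G)$, $u_t$ and $w_h$ to
\[
1\otimes a,\qquad f'\otimes1,\qquad \tau_t\otimes u_t,\qquad
\Delta(h)^{1/2}\sigma_h\otimes1 .
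\]
\end{prop}

\begin{proof}
The map preserves inner products by \eqref{right}, and the displayed tensors
span dense subspaces on both sides. For the last statement, note that
$a(fg)=f(ag)$, $f'(fg)=(f'f)g$, $u_t(fg)=\tau_t(f)(u_tg)$ and
$\beta_h(fg)=\sigma_h(f)g$.
\end{proof}

\section{Comparison with Green's bimodules}

We recall two bimodules, with the conventions of \cite[\S3]{EKR}. Green's
$R$--$A\rtimes H$ bimodule $X_H^G$ is the completion of $C_c(G,A)$ for
\[
\ip xy_{A\rtimes H}(h)=\Delta(h)^{-1/2}\int_G
\alpha_s\bigl(x(s^{-1})^*y(s^{-1}h)\bigr)\,ds .
\]
On it $C_0(G/H,A)$ acts pointwise and
$(u_tx)(s)=\Delta_G(t)^{1/2}\alpha_t(x(t^{-1}s))$. The $L$--$A\rtimes H$
bimodule $X_{\{e\}}^G\rtimes H$ is the completion of $C_c(H\times G,A)$ for
\begin{equation}\label{XH}
\ip\xi\eta_{A\rtimes H}(h)=\int_G\int_H\alpha_s\bigl(\xi(k^{-1},s^{-1}k)^*
\eta(k^{-1}h,s^{-1}k)\bigr)\Delta(k)^{-1}\,dk\,ds .
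\end{equation}
On it $C_0(G,A)$ acts pointwise in the second variable, and
\[
(u_t\xi)(h,s)=\Delta_G(t)^{1/2}\alpha_t(\xi(h,t^{-1}s)),\qquad
(w_k\xi)(h,s)=\xi(k^{-1}h,sk).
\]

\begin{thm}[{\cite[Theorem 3.1]{EKR}}]
The $L$--$A\rtimes H$ imprimitivity bimodules $Z\otimes_RX_H^G$ and
$X_{\{e\}}^G\rtimes H$ are isomorphic.
\end{thm}

\begin{proof}
By Proposition~\ref{tensor} we may work with $F\otimes_{C_0(G/H)}X_H^G$. For
$f\in C_c(G)$ and $x\in C_c(G,A)$ put
\[
\psi(f\otimes x)(h,s)=\Delta(h)^{-1/2}f(s)x(sh).
\]
When we substitute $\xi=\psi(f\otimes x)$ and $\eta=\psi(f'\otimes y)$ in
\eqref{XH}, the powers of $\Delta(k)$ cancel, and we are left with
\[
\Delta(h)^{-1/2}\int_G\alpha_s\bigl(x(s^{-1})^*\,
\ip f{f'}(s^{-1}H)\,y(s^{-1}h)\bigr)\,ds
=\bigl\langle x,\ip f{f'}y\bigr\rangle_{A\rtimes H}(h).
\]
So $\psi$ preserves inner products. Its range contains the functions
$[f,f']a$ with $a\in A$, and hence is dense by Lemma~\ref{scalar}(c). Thus
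$\psi$ extends to a unitary of Hilbert $A\rtimes H$-modules. By inspection it
carries the four operators of Proposition~\ref{tensor} to $a$, $f'$, $u_t$
and $w_h$, so it intertwines the actions of $L$. It therefore preserves the
left inner products too, since these are determined by the rest of the
structure.
\end{proof}

\section{Mansfield's bimodule as a quotient}

Let $\delta$ be a coaction of $G$ on $B$. We now allow $E$ to denote
$B\rtimes_\delta G$ and $\beta$ the restriction to $H$ of the dual action;
the earlier meanings correspond to $B=A\rtimes_\alpha G$ and $\delta=\ah$. We
suppress the canonical maps of $B$ and $C_b(G)$ into $M(E)$. The reduced
crossed product $B\rtimes_{\delta,r}G/H$ is the $C^*$-subalgebra of $M(E)$
generated by $B\,C_0(G/H)$.

Mansfield's bimodule is defined as follows \cite{Man}, \cite[\S\S2--3]{HR}.
For $u$ in the Fourier algebra $A(G)$ write
$\delta_u=(\id\otimes u)\circ\delta$. The $*$-algebra $\D\subseteq E$
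consists of the norm limits
\begin{equation}\label{Ddef}
z=\lim_n\sum_i\delta_u(b_{ni})f_{ni},
\end{equation}
where the sums are finite, $b_{ni}\in B$, the function $u\in A(G)$ is fixed
and has compact support, and the $f_{ni}\in C_c(G)$ are supported in one
compact set. For such $z$ one sets
$\Psi(z)=\lim_n\sum_i\delta_u(b_{ni})\varphi(f_{ni})$. The bimodule $Y$ is
the completion of $\D$ for the inner product $\Psi(x^*y)$. The right action
is multiplication. The first formula in \eqref{bimod} gives the left action,
which extends to a homomorphism $\Phi\colon E\rtimes_\beta H\to\LL(Y)$. For
normal $H$ this is the bimodule of \cite{Man,KQ}, and for general $H$ it is
that of \cite{HR}.

When $\delta=\ah$, let $\Upsilon\colon R\to M(E)$ be the canonical
homomorphism. Its range is $\clsp B\,C_0(G/H)=B\rtimes_{\delta,r}G/H$. The
next theorem is \cite[Theorem 4.1]{EKR} when $H$ is normal; for other $H$,
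compare \cite[\S4]{KMQW}.

\begin{thm}\label{quot}
Suppose that $B=A\rtimes_\alpha G$ and $\delta=\ah$. Then $E_0\subseteq\D$,
and this inclusion extends to a linear surjection $\Theta\colon Z\to Y$ such
that $(\Phi,\Theta,\Upsilon)$ is an imprimitivity bimodule homomorphism. With
$I=\ker\Upsilon$, it induces an isomorphism $Z/Z\cdot I\cong Y$ of
$E\rtimes_{\beta,r}H$--$B\rtimes_{\delta,r}G/H$ imprimitivity bimodules.
\end{thm}

We shall realise both sides as a space of operators, which exists for every
$\delta$. Represent $E$ faithfully and nondegenerately on $\KK$. Let
$\Lambda$ be the regular representation of $E\rtimes_\beta H$ on
$L^2(H,\KK)$, so that $(\Lambda(y)\eta)(h)=\beta_h^{-1}(y)\eta(h)$ for
$y\in E$, and the range of $\Lambda$ is $E\rtimes_{\beta,r}H$. For $x$ in
$C_c(G)$ or in the subspace $E_c:=E\,C_c(G)$, define
$T_x\colon\KK\to L^2(H,\KK)$ by
\[
(T_x\xi)(h)=\Delta(h)^{-1/2}\beta_h^{-1}(x)\xi .
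\]
These operators are bounded, because
$\|T_f\xi\|^2=\int_H\|\sigma_h(f)\xi\|^2\,dh\le\|\ip ff\|_\infty\|\xi\|^2$
and $T_{yf}=\Lambda(y)T_f$. For $z=\bar fyf'\in C_c(G)\,E\,C_c(G)$ we thus
have a weakly convergent integral
\begin{equation}\label{EE}
\EE(z):=\int_H\beta_h(z)\,dh=T_f^*\Lambda(y)T_{f'} .
\end{equation}

\begin{lem}\label{operators}
For $x,y\in E_c$ and $\ell\in C_c(H,E)$, and with the notation of
\eqref{bimod},
\[
T_x^*T_y=\EE(x^*y),\qquad \Lambda(\ell)T_x=T_{\ell\cdot x},\qquad
T_xT_y^*=\Lambda(\lip xy).
\]
The norm closure $\TT$ of $\{T_x:x\in E_c\}$ is an imprimitivity bimodule
between $E\rtimes_{\beta,r}H$ and $\clsp\TT^*\TT$.
\end{lem}

\begin{proof}
The first two identities follow on substituting the definitions. Both sides
of the third are integral operators with kernel
$\Delta(hk)^{-1/2}\beta_h^{-1}(x)\beta_k^{-1}(y^*)$. By \eqref{left} and
Lemma~\ref{scalar}(c), the elements $\lip xy$ span a dense subspace of
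$E\rtimes_\beta H$, exactly as in \S1. So
$\clsp\TT\TT^*=E\rtimes_{\beta,r}H$, and $\TT\TT^*\TT\subseteq\TT$ by the
second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
For $b\in C_c(G,A)$ and $f\in C_c(G)$ we have $(bf)(r,s)=b(r)f(r^{-1}s)$. So
each element of $E_0$ is a limit of sums of products $bf$, with the $b$ and
the $f$ supported in fixed compact sets. Since $\delta_u(b)$ is the pointwise
product $ub$, choosing $u=1$ on the first of these sets shows that
$E_0\subseteq\D$. Clearly $\D\subseteq E_c$. The operators
$T_{yf}=\Lambda(y)T_f$ with $y\in E_0$ are dense in $\TT$, so $T$ maps both
$E_0$ and $\D$ onto dense subspaces of $\TT$.

If $z$ is as in \eqref{Ddef} and $f\in C_c(G)$, then
$\Psi(z)f=\int_H\beta_h(z)f\,dh$. Indeed, this holds for each finite sum in
\eqref{Ddef}, and the integrands vanish off a compact set independent of $n$.
Hence $\Psi(x^*y)=T_x^*T_y$ for $x,y\in\D$. By Lemma~\ref{operators}, $T$
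identifies $Y$ with $\TT$ and $\Phi$ with $\Lambda$.

Similarly $\varphi(z)f=\int_H\beta_h(z)f\,dh$ for $z\in E_0$, so
$T_x^*T_y=\Upsilon(\rip xy)$ for $x,y\in E_0$; also $T_{xg}=T_x\Upsilon(g)$.
Together with Lemma~\ref{operators}, this shows that $T|_{E_0}$ extends to an
imprimitivity bimodule homomorphism $\Theta\colon Z\to\TT=Y$ with dense range
and coefficient maps $\Lambda$ and $\Upsilon$. The induced map on the Hilbert
$R/I$-module $Z/Z\cdot I$ is isometric, and is therefore onto.
\end{proof}

\section{Appendix}

The bimodule $\TT$ also implements the Morita equivalence of
\cite[Theorems 5.1 and 5.2]{EKR}, which was obtained there, as in \cite{Ng},
from Green's theorem and Katayama duality. An Huef and Raeburn \cite{HR} were
the first to give a concrete bimodule for arbitrary $H$. We follow their
averaging argument, which comes from \cite{Qui}, but use an integral formula
for $\delta_u$ in place of Mansfield's lemmas. Recall that $\delta$ is
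\emph{nondegenerate} when the $\delta_u(b)$, for $u\in A(G)$ and $b\in B$,
span a dense subspace of $B$.

\begin{thm}
If $\delta$ is a nondegenerate coaction of $G$ on $B$, full or reduced, then
$\TT$ is an imprimitivity bimodule between
$(B\rtimes_\delta G)\rtimes_{\widehat\delta,r}H$ and
$B\rtimes_{\delta,r}G/H=\clsp B\,C_0(G/H)$.
\end{thm}

\begin{proof}
By Lemma~\ref{operators} and \eqref{EE}, it is enough to prove that the
closed span of the range of $\EE$ is $\clsp B\,C_0(G/H)$. Take
$\KK=\HH\otimes L^2(G)$, carrying the regular representation of $E$ induced
from a faithful representation of $B$. For $p,q\in C_c(G)$ and $y\in B(\KK)$
put
\[
u(t)=\int_Gp(r)q(t^{-1}r)\,dr,\qquad
S(y)=\int_G\sigma_r(p)\,y\,\sigma_r(q)\,dr .
\]
Such $u$ span a dense subspace of $A(G)$. The map $S$ is bounded and normal,
because $S(y)=V_{\bar p}^*(y\otimes1)V_q$, where
$V_q\colon\KK\to L^2(G,\KK)$ is the bounded operator
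$(V_q\xi)(r)=\sigma_r(q)\xi$. For $v\in B(\HH)$ we have
$S(v\otimes\lambda_t)=u(t)\,v\otimes\lambda_t$. So normality and the coaction
identity give $S(b)=\delta_u(b)$ for $b\in B$, and hence
$S(bf)=\delta_u(b)f$ for $f\in C_0(G)$.

Now let $f\in C_c(G)$ and $C=\supp f$. Inspecting the supports in the
integrand gives two facts:
\begin{enumerate}
\item if $f'\in C_c(G)$ is $1$ on $C\cup(\supp p)(\supp q)^{-1}C$, then
$S(y)f=f'S(y)ff'$ for all $y$;
\item if $\int_Gp=1$ and $q=1$ on $CC^{-1}\supp p$, then $S(fyf)=fyf$.
\end{enumerate}
By (1), $\delta_u(b)f$ is in the domain of $\EE$, and
$\EE(\delta_u(b)f)=\delta_u(b)\varphi(f)$. These elements span a dense
subspace of $\clsp B\,C_0(G/H)$, by nondegeneracy and Lemma~\ref{scalar}(a).

Conversely, let $z\in C_c(G)\,E\,C_c(G)$. Choose $f$ with $fz=z=zf$, and
choose $p,q$ as in (2). Write $z=\lim y_n$ with $y_n$ in the span of
$B\,C_0(G)$. Then $z=S(z)f=\lim S(y_n)f$, so (1) and \eqref{EE} give
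$\EE(z)=\lim\EE(S(y_n)f)$. Each $S(y_n)f$ is a finite sum of terms
$\delta_u(b)f''$ with $f''\in C_c(G)$. Therefore
$\EE(z)\in\clsp B\,C_0(G/H)$.
\end{proof}

\end{document}
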